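\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\title{Parabolic Anderson Models on Homogeneous Lie Groups\\ in the Full Subcritical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the renormalised parabolic Anderson model for any positive Rockland operator of degree $m$ on a homogeneous Lie group of homogeneous dimension $Q$, in infinite volume and with singular initial data. For spatial Gaussian noise of regularity $\zeta$ we cover the range $\zeta>\max\{-m,-(2m+Q)/4\}$, and constant counterterms suffice if in addition $\zeta>-(m+2)/2$. Neither threshold can be lowered if convergence is required locally uniformly in the coupling constant. For sub-Laplacians on non-abelian Carnot groups the range is $\zeta>-2$, and it is optimal at fixed coupling as well. We also treat space-time noises beyond the Young regime.

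The proof estimates the renormalised Dyson series by an induction based on Chen's relation and the Gaussian Poincar\'e inequality, and then sums it pathwise.
\end{abstract}

\tableofcontents

\section{Introduction}

The parabolic Anderson model is a basic test case for any theory of singular SPDEs. Its hypoelliptic versions have been studied on the Heisenberg group \cite{BOTW23,BCH25}, on compact quotients of Carnot groups \cite{MS25}, and recently on general homogeneous Lie groups \cite{Sin26}. We consider
\begin{equation}\label{eq:pam}
(\partial_t+\cR)u=u\,\xi,\qquad u(0)=u_0,
\end{equation}
on a homogeneous Lie group $\G$ of homogeneous dimension $Q$, where $\cR$ is a positive Rockland operator of degree $m$. For noise of regularity $\zeta$, the product is classically defined when $\zeta>-m/2$, which is the Young regime. The equation is subcritical when $\zeta>-m$.

Singh \cite[Thms.~1.3 and 1.6]{Sin26} proved well-posedness of \eqref{eq:pam} in the Young regime and, for spatial Gaussian noise and after renormalisation, for\footnote{The formula in \cite{Sin26} contains a parameter $\delta_{\cR}$, which always equals $1$; see Section~\ref{sec:background}.}
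\[
\zeta>\zeta_\star=\max\Big\{-\frac{2m}{3},\,-\frac{m+1}{2},\,-\frac{2m+Q}{4},\,-\frac Q2-1\Big\}.
\]
This restriction comes from a Cole--Hopf transform which removes only the first singular term. Theorem~\ref{thm:spatial} below replaces $\zeta_\star$ by
\[
\zeta_c:=\max\Big\{-m,\,-\frac{2m+Q}{4}\Big\},
\]
and Theorem~\ref{thm:sharp} shows that this value is optimal. Theorem~\ref{thm:spacetime} concerns noises which depend on time.

\paragraph{PAM with spatial noise}
For $\zeta\le0$, let $\mathfrak C_\zeta$ be the set of $C\in\mathcal D'(\G)$ with the following two properties. First, $|C(\phi^\lambda)|\lesssim_\phi\lambda^{2\zeta}$ uniformly in $\lambda\in(0,1]$, for every $\phi\in C_c^\infty(B_1)$. Second, away from the origin $C$ is a function with $|C(x)|\lesssim1+|x|^{2\zeta}$. This is the hypothesis of \cite[Thm.~1.6]{Sin26} without its bounds on the derivatives of $C$.

We set $\xi_\eps=\xi*\rho^\eps$, where $\rho\in C_c^\infty$ and $\int\rho=1$. With a coupling constant $g\in\mathbb C$, the renormalised equation reads
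\begin{equation}\label{eq:ren}
(\partial_t+\cR)u^g_\eps=g\,\xi_\eps u^g_\eps-\sum_{n\ge1}g^n\,\cC_{n,\eps}u^g_\eps,\qquad u_\eps^g(0)=u_0 .
\end{equation}
The \emph{counterterms} $\cC_{n,\eps}$ are deterministic left-invariant differential operators of homogeneous degree less than $m$, and only finitely many of them are non-zero.

\begin{theorem}\label{thm:spatial}
Let $\zeta\in(\zeta_c,0]$ and let $\xi$ be a centred Gaussian field on $\G$ with $\E[\xi(x)\xi(y)]=C(y^{-1}x)$ for some $C\in\mathfrak C_\zeta$. There are symmetric counterterms $\cC_{n,\eps}$ of degree at most $m-n(m+\zeta)$, which vanish if this number is negative or if $n$ is odd, such that the following holds.

Let $u_0\in B^{-m\nu,w}_{p,\infty}$, where $p\in[1,\infty]$, $\nu\in[0,1+\zeta/m)$ and $w$ is a weight of at most exponential growth. Then \eqref{eq:ren} is globally well-posed, and $u^g_\eps(t,x)$ converges in probability as $\eps\to0$, locally uniformly in $(g,t,x)\in\mathbb C\times(0,\infty)\times\G$. The limit does not depend on $\rho$ and is entire in $g$.

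If $\zeta>-(m+2)/2$, then all counterterms are constants. This is always the case when $m=2$.
\end{theorem}

Dirac masses are admissible initial data. The limit is given by a fundamental solution which agrees with the heat kernel to leading order at small times, see Theorem~\ref{thm:general}.

\begin{remark}
For a sub-Laplacian on a non-abelian Carnot group one has $m=2$ and $Q\ge4$, so that $\zeta_\star=-4/3$ and $\zeta_c=-2$. The number of counterterms is unbounded as $\zeta\downarrow-2$. In general, already the range in which our counterterms are constants is strictly larger than that of \cite{Sin26}, except when $\G=\R$ and $m=2$, where the two agree.
\end{remark}

\begin{remark}
For the Laplacian on $\R^d$, the model with white noise was solved in \cite{HL15,HL18}, and Anderson Hamiltonians with general subcritical potentials on bounded domains were constructed in \cite{MvZ22}. The closest Euclidean result is due to Ferdinand, Mackowiak and Minguella \cite{FMM26}. Using the flow approach of \cite{Duc25}, they reach $\zeta>\zeta_c$ for the Laplacian on $\R^d$ and spatial noise with exponentially decaying covariance, so that case of Theorem~\ref{thm:spatial} is theirs. They also treat fractional Laplacians and the harmonic oscillator, which we do not. Here the group and the order of the operator are arbitrary, and the covariance need not decay.
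\end{remark}

\paragraph{Optimality}
Call $\xi$ \emph{renormalisable} if there are counterterms and a sequence $\eps\to0$ along which $\sup_{|g|\le1}\sup_{x\in K}|u_\eps^g(1,x)|$ is tight, for every compact $K\subset\G$ and every polynomial $u_0$. This is weaker than the conclusion of Theorem~\ref{thm:spatial}.

\begin{theorem}\label{thm:sharp}
Let $\G$, $\cR$ and $\rho$ be arbitrary. In each of the following cases there is a centred Gaussian field $\xi$ on $\G$, with covariance in $\mathfrak C_\zeta$, which has the stated property.
\begin{enumerate}
\item If $\zeta\le\zeta_c$, then $\xi$ is not renormalisable.
\item If $\zeta\le-(m+2)/2$, then $\xi$ is not renormalisable by constant counterterms.
\item Let $\zeta\le-m$. Suppose that continuous functions $u_\eps$ solve
\[
(\partial_t+\cR)u_\eps=\xi_\eps u_\eps-\sum_{d(I)<m}c_{I,\eps}X^Iu_\eps,
\]
where the $c_{I,\eps}$ are deterministic, $c_{0,\eps}$ is arbitrary and $|c_{I,\eps}|\lesssim\eps^{d(I)-m}$ for $I\ne0$. If $u_\eps\to u$ in probability, locally uniformly on $(0,\infty)\times\G$, then $u=0$.
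\end{enumerate}
\end{theorem}

\begin{remark}
These examples also satisfy the derivative bounds required in \cite{Sin26}. The threshold $-(2m+Q)/4$ marks the divergence of a variance, as does $H=1/4$ for fractional Brownian rough paths \cite{CQ02}. Items 1 and 2 concern the whole family of equations indexed by $g$, and we do not prove that convergence fails at each individual $g$. When $Q\ge2m$, Item 3 shows that $\zeta_c$ is optimal for the single equation with $g=1$.
\end{remark}

\paragraph{PAM with space-time noise}
Let $H\in(0,1]$, $\alpha\le0$ and $C\in\mathfrak C_\alpha$, and let $W$ be the centred Gaussian field with
\begin{equation}\label{eq:W}
\E[W_t(x)W_s(y)]=\tfrac12\big(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\big)\,C(y^{-1}x).
\end{equation}

\begin{theorem}\label{thm:spacetime}
Assume that
\begin{equation}\label{eq:Hcond}
mH+\alpha>m\big(\tfrac12-H\big)_++\big(-\alpha-\tfrac Q2\big)_+ .
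\end{equation}
Then the conclusions of Theorem~\ref{thm:spatial} hold for $\xi=\partial_tW$ and $\zeta=\alpha+m(H-1)$, with space-time mollifiers $\rho$ which are even in time.
\end{theorem}

\begin{remark}
For $H\ge1/2$ and $\alpha\ge-Q/2$, condition \eqref{eq:Hcond} is subcriticality, $H+\alpha/m>0$. The Young theories of \cite{BCH25,Sin26} need $H+\alpha/m>1/2$, although \cite{Sin26} allows non-Gaussian noise. For other $H<1$ and $\alpha$ we do not claim that \eqref{eq:Hcond} is optimal. See \cite{BOTW23} for an It\^o theory on the Heisenberg group, and \cite{Dey26} for a recent construction with fractional noise in the Euclidean setting.
\end{remark}

\paragraph{Outline of the argument}
We expand the fundamental solution of \eqref{eq:ren} as $\sum_ng^nG^n_{t,s}$ and show that the $n$-th term has relative size $(t-s)^{n\kappa}$ for every $\kappa<1+\zeta/m$. The Malliavin derivative of $G^n$ is a sum of products of two terms of lower order, which controls the fluctuations of $G^n$. By Chen's relation, $\E G^n$ is determined by terms of lower order up to finitely many moments, and these are fixed by the counterterm. Chen's relation then shows that the series converges pathwise.

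Several of these ideas have precedents. Estimating fluctuations by a Poincar\'e inequality and means by the choice of counterterms is the strategy of \cite{LOTT24,HS24}. The separation of relevant moments from an irrelevant remainder is familiar from the flow approach \cite{Duc25}. The summation is a variant of Lyons' extension theorem \cite{Lyo98}; see \cite{GT10,GHN21} for related arguments for evolution equations. The time-dependent weights are those of \cite{HL15}. Applying these tools directly to the fundamental solution lets us dispense with trees, diagrams and a reconstruction theorem.

\subsection{Background on Homogeneous Lie Groups}\label{sec:background}

We refer to \cite{FS82,FR16} for the following facts. The group $\G$ carries dilations $x\mapsto\lambda\cdot x$ and a symmetric, subadditive homogeneous norm $|\cdot|$, with balls $B_r$ around the identity $e$. We fix a basis $X_1,\dots,X_d$ of left-invariant vector fields with weights $1=\fs_1\le\dots\le\fs_d$, and the corresponding exponential coordinates $\eta_1,\dots,\eta_d$. Then $Q=\sum_j\fs_j$. We write $X^I=X_1^{i_1}\cdots X_d^{i_d}$, $|I|=\sum_ji_j$, $d(I)=\sum_j\fs_ji_j$ and $\triangle=\{d(I):I\in\mathbb N^d\}$, as well as
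\[
\phi^\lambda_x(y)=\lambda^{-Q}\phi\big(\lambda^{-1}\cdot(x^{-1}y)\big),\quad \phi^\lambda=\phi^\lambda_e,\quad \tilde\phi(x)=\phi(x^{-1}),\quad f*\phi(x)=\int f(y)\phi(y^{-1}x)\,dy .
\]
A \emph{partition of unity at scale $\mu$} is a smooth partition of unity $\{\omega_b\}$, subordinate to left translates of $B_\mu$ with bounded overlap, such that $|X^I\omega_b|\lesssim\mu^{-d(I)}$.

The space $\cP_a$ of polynomials of homogeneous degree less than $a$ is invariant under translations and inversion. Let $\pi_I$ be the homogeneous polynomial of degree $d(I)$ with $X^J\pi_I(e)=\mathbf 1_{I=J}$. By Taylor's theorem \cite[Thm.~1.37]{FS82}, for $a>0$ there is $\beta\ge1$ such that
\begin{equation}\label{eq:taylor}
\Big|f(xv)-\sum_{d(I)<a}X^If(x)\pi_I(v)\Big|\lesssim\sum_{I}|v|^{d(I)}\sup_{|v'|\le\beta|v|}|X^If(xv')| ,
\end{equation}
where the last sum runs over finitely many $I$ with $d(I)\ge a$. For $a\le0$ this is trivially true, with $I=0$.

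\subsubsection{Rockland operators}
The operator $\cR=\sum_{d(I)=m}r_IX^I$ has real coefficients and is hypoelliptic, symmetric and non-negative. Its semigroup is $P_tf=f*p_t$, where $p_t=\tilde p_t=(p_1)^{t^{1/m}}$, $\int p_t=1$ and, by \cite{DHZ94,tER98},
\begin{equation}\label{eq:heat}
|\partial_t^jX^Ip_t(x)|\lesssim t^{-j-(Q+d(I))/m}\exp\big(-c(|x|^m/t)^{1/(m-1)}\big).
\end{equation}
Since $\cR$ annihilates $\cP_m$, the semigroup acts as the identity on $\cP_m$.

Commutators have weight at least $2$, so $\eta_1\colon\G\to\R$ is a homomorphism. Hence only the monomial $X_1^m$ of $\cR$ acts on functions of $\eta_1$. By hypoellipticity this monomial must be present, and by symmetry $m$ is even. In particular $\delta_\cR=1$ in \cite{Sin26}. As $P_t$ is bounded on $L^\infty$ uniformly in $t$, we get
\begin{equation}\label{eq:char}
\cR e^{i\omega\eta_1}=c_\cR\,\omega^me^{i\omega\eta_1}\qquad(\omega\in\R)\quad\text{for some }c_\cR>0 .
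\end{equation}

\subsubsection{Kernels and initial data}
We identify operators with their kernels, so that $P_t(x,y)=p_t(y^{-1}x)$ and juxtaposition of kernels denotes composition. Set
\[
\Phi^A_t(x,y)=t^{-Q/m}\exp\big(-A|y^{-1}x|/t^{1/m}\big).
\]
The triangle inequality gives $\Phi^{A+1}_t\Phi^{A+1}_s\lesssim\Phi^A_{t+s}$ uniformly in $s,t>0$. For a random kernel $K$ we write $K=O_t(b)$ if
\[
\|K(x,y)\|_{L^q(\Omega)}\le C_{q,A}\,b\,\Phi_t^A(x,y)\qquad\text{for all }x,y\in\G\text{ and all }q,A<\infty .
\]
The inequalities of H\"older and Minkowski then give
\begin{equation}\label{eq:compose}
O_t(b)\,O_s(b')=O_{t+s}(bb').
\end{equation}
By \eqref{eq:heat}, applying $X^I$ to either variable of $P_t$ produces a kernel which is $O_t(t^{-d(I)/m})$.

Let $|f|_\ell=\|e^{-\ell(1+|\cdot|)}f\|_{L^p}$. The space $B^{-m\nu,w}_{p,\infty}$ of \cite{Sin26} consists of the distributions $u_0$ with
\[
\sup_{\lambda\le1}\lambda^{m\nu}\Big\|w(x)^{-1}\sup_\phi|\langle u_0,\phi_x^\lambda\rangle|\Big\|_{L^p(dx)}<\infty,
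\]
where $\phi\in C_c^\infty(B_1)$ has a fixed number of derivatives bounded by $1$. Suppose that $w\lesssim e^{\ell|\cdot|}$ for some $\ell\ge0$. Decomposing $p_1$ by a partition of unity at scale $1$ and using \eqref{eq:heat}, one obtains
\begin{equation}\label{eq:data}
\sup_{0<t\le T}t^\nu|P_tu_0|_\ell<\infty\qquad\text{for every }T ,
\end{equation}
cf.\ \cite[Prop.~2.19]{Sin26}. We use no other property of $u_0$.

\section{The Renormalised Dyson Series}\label{sec:dyson}

\subsection{A Seminorm on Noises}

We regard $\R\times\G$ as a homogeneous group in which time has weight $m$, and extend the above notation to it. We write $Z^I=\partial_t^{i_0}X_1^{i_1}\cdots X_d^{i_d}$ and $\mathbf B_\mu=(-\mu^m,\mu^m)\times B_\mu$. A \emph{noise} is a centred Gaussian distribution $\xi$ on $\R\times\G$ whose law is invariant under left translations, including translations in time. For deterministic $f$ we set $\|f\|_\cH=\|\xi(f)\|_{L^2(\Omega)}$.

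\begin{definition}
Let $[\xi]_{\kappa,\sigma,N}$ be the smallest constant such that
\begin{equation}\label{eq:seminorm}
\|f\|_\cH\le[\xi]_{\kappa,\sigma,N}\;\mu^{Q+m\kappa}\Big(\frac\mu\lambda\Big)^\sigma\max_{|I|\le N}\lambda^{d(I)}\|Z^If\|_\infty
\end{equation}
for all $0<\lambda\le\mu\le1$ and $f\in C_c^\infty(\mathbf B_\mu)$.
\end{definition}

By stationarity and a partition of unity, \eqref{eq:seminorm} remains true up to a constant when $f$ is supported in a left translate of $\mathbf B_{C\mu}$. The solution will have regularity almost $m\kappa$, while $\sigma$ is the regularity which the noise requires of a test function. Our only hypothesis will be $\sigma<m\kappa$.

\begin{lemma}\label{lem:cov}
Let $W$ be as in \eqref{eq:W} and $\kappa=H+\alpha/m$. If $\sigma$ exceeds the right-hand side of \eqref{eq:Hcond}, then $[\partial_tW]_{\kappa,\sigma,N}<\infty$ for some $N$.
\end{lemma}

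\begin{proof}
By the Banach--Steinhaus theorem, the bound on $C(\phi^\lambda)$ is uniform over $\phi\in C_c^\infty(B_{1/2})$ with sufficiently many derivatives bounded by $1$. Let $F\in C_c^\infty(B_{2\mu})$ satisfy $|X^IF|\le\lambda^{-d(I)}$ up to that order. Splitting $F$ by a cutoff at scale $\lambda$ gives
\[
|C(F)|\lesssim\lambda^{Q+2\alpha}+\int_{\lambda/4\le|x|\le2\mu}|x|^{2\alpha}dx\lesssim\mu^{Q+2\alpha}(\mu/\lambda)^{2\sigma_1}
\]
for every $\sigma_1>(-\alpha-Q/2)_+$. The temporal covariance $\Gamma=\frac12\partial_t^2|t|^{2H}$ is homogeneous of degree $2H-2$. The same argument on $\R$, at the scales $\lambda^m\le\mu^m$, gives for $\Gamma$ the bound $\mu^{m(2H-1)}(\mu/\lambda)^{2m\sigma_2}$ for every $\sigma_2>(1/2-H)_+$.

Now let $f\in C_c^\infty(\mathbf B_\mu)$ satisfy $|Z^If|\le\lambda^{-d(I)}$ for $|I|\le N$. Then $\|f\|_\cH^2=\langle\Gamma\otimes C,F\rangle$, where $F(v)=\int f(z)f(zv)\,dz$ is supported in $\mathbf B_{2\mu}$ and satisfies $|Z^IF|\lesssim\mu^{Q+m}\lambda^{-d(I)}$. Apply the spatial bound to the time derivatives of $F$, and then the temporal bound. For $N$ large this gives $\|f\|_\cH^2\lesssim\mu^{2(Q+m\kappa)}(\mu/\lambda)^{2(\sigma_1+m\sigma_2)}$.
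\end{proof}

\begin{lemma}\label{lem:moll}
Suppose that $[\xi]_{\kappa,\sigma,N}<\infty$, where $\kappa\le1$ and $\sigma\ge0$. Let $\rho\in C_c^\infty(\R\times\G)$ have integral $1$. Then, uniformly in $\eps\in(0,1]$,
\[
[\xi*\rho^\eps-\xi]_{\kappa-\theta/m,\,\sigma+\theta,\,N+1}\lesssim\eps^\theta\qquad\text{for }\theta\in(0,1].
\]
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\mathbf B_\mu)$ satisfy $|Z^If|\le\lambda^{-d(I)}$ for $|I|\le N+1$. We have $(\xi*\rho^\eps)(f)=\xi(f_\eps)$ with $f_\eps(z)=\int f(zv)\rho^\eps(v)\,dv$, and this function is supported in $\mathbf B_{C(\mu\vee\eps)}$. It suffices to show that
\[
\|f_\eps-f\|_\cH\lesssim\big(1\wedge\tfrac\eps\lambda\big)\,\mu^{Q+m\kappa}(\mu/\lambda)^\sigma .
\]
Let $\eps\le\lambda$. After a dilation and a left translation, the mean value theorem for $(z,v)\mapsto f(zv)$ on a fixed compact set gives $|Z^I(f_\eps-f)|\lesssim(\eps/\lambda)\lambda^{-d(I)}$ for $|I|\le N$. The claim follows from \eqref{eq:seminorm}.

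Let $\eps>\lambda$. We bound $f$ and $f_\eps$ separately. Differentiating the mollifier gives $|Z^If_\eps|\lesssim(1\wedge\mu/\eps)^{Q+m}\eps^{-d(I)}$. If $\eps\le\mu$, we apply \eqref{eq:seminorm} as it stands. If $\eps>\mu$, we apply it with both scales equal to $\eps$ and obtain $(\mu/\eps)^{Q+m}\eps^{Q+m\kappa}\le\mu^{Q+m\kappa}$.
\end{proof}

\subsection{Counterterms and Chen's Relation}

For the rest of Section~\ref{sec:dyson} we fix $N$, $\kappa\in(0,1)$ and $\sigma\in[0,m\kappa)$ such that
\begin{equation}\label{eq:generic}
a_n:=m(1-n\kappa)\notin\triangle\qquad\text{for all }n\ge1,
\end{equation}
and we abbreviate $[\xi]=[\xi]_{\kappa,\sigma,N}$. A \emph{smooth noise} is a noise with smooth sample paths and $[\xi]<\infty$. By Gaussian tail bounds and the Borel--Cantelli lemma, a smooth noise almost surely satisfies $|\xi(t,x)|\lesssim(1+|x|)^a$ for every $a>0$, locally uniformly in $t$. Differences of times will always range over a bounded set.

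Given operators $\cC_k=\sum_{d(I)<a_k}c_{k,I}X^I$, put $V_k(r)=\mathbf 1_{k=1}\,\xi(r,\cdot)-\cC_k$ and define, for $s<t$,
\begin{equation}\label{eq:dyson}
G^0_{t,s}=P_{t-s},\qquad G^n_{t,s}=\sum_{k=1}^n\int_s^t\big(P_{t-r}V_k(r)\big)\,G^{n-k}_{r,s}\,dr .
\end{equation}
In $P_{t-r}V_k(r)$ the derivatives are moved onto the heat kernel by integration by parts, so this kernel is $O_{t-r}((t-r)^{k\kappa-1})$. By \eqref{eq:compose} and induction,
\begin{equation}\label{eq:apriori}
G^n_{t,s}=O_{t-s}\big((t-s)^{n\kappa}\big)\qquad\text{with constants that depend on $\xi$ and the $\cC_k$.}
\end{equation}
The integrals also converge pathwise, and by dominated convergence $G^n$ is jointly continuous on $\{s<t\}$. Iterating \eqref{eq:dyson} expresses $G^n$ as a sum of time-ordered integrals. Splitting these at a time $r\in(s,t)$ gives Chen's relation
\begin{equation}\label{eq:chen}
G^n_{t,s}=\sum_{k=0}^nG^k_{t,r}G^{n-k}_{r,s}.
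\end{equation}

We now choose the counterterms recursively. We have $G^n_{1,0}=\bar G^n-\int_0^1P_{1-r}\cC_nP_r\,dr$, where $\bar G^n$ involves only $\cC_1,\dots,\cC_{n-1}$. On $\cP_m$ the integral acts as $\cC_n$. We set
\begin{equation}\label{eq:counter}
\cC_n:=\sum_{d(I)<a_n}\E\big[\bar G^n\pi_I(e)\big]X^I,\qquad\text{so that}\qquad\E\big[G^n_{1,0}\pi(e)\big]=0\quad\text{for }\pi\in\cP_{a_n}.
\end{equation}

\begin{lemma}\label{lem:algebra}
On any vector space of jointly Gaussian smooth noises, $\cC_n$ and $G^n$ are homogeneous polynomials of degree $n$ in $\xi$. Moreover $\cC_n=0$ for odd $n$. If the law of $\xi$ is invariant under time reversal, then every $\cC_n$ is symmetric.
\end{lemma}

\begin{proof}
The first claim follows by induction. It implies the second, since $\cC_n$ depends only on the law of $\xi$, which is also the law of $-\xi$.

Suppose that $\cC_1,\dots,\cC_{n-1}$ are symmetric. Transposing the time-ordered integrals and substituting $r\mapsto1-r$ shows that $\E\bar G^n$ is symmetric. Every left-invariant operator $K$ satisfies
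\begin{equation}\label{eq:transpose}
K^\top\pi(e)=K\tilde\pi(e).
\end{equation}
Hence $\cC_n^\top\pi(e)=\cC_n\pi(e)$ for $\pi\in\cP_{a_n}$. Both operators have degree less than $a_n$, so they coincide.
\end{proof}

\subsection{The Stochastic Estimates}

The main estimate states that, with the choice \eqref{eq:counter}, the constants in \eqref{eq:apriori} depend on the noise only through $[\xi]$.

\begin{prop}\label{prop:main}
For every $n\ge0$, uniformly over smooth noises with $[\xi]\le1$,
\begin{equation}\label{eq:main}
G^n_{t,s}=O_{t-s}\big((t-s)^{n\kappa}\big).
\end{equation}
\end{prop}

By \eqref{eq:chen} it is enough to consider $t-s\le1$. The case $n=0$ is \eqref{eq:heat}, and the inductive step consists of Lemmas~\ref{lem:fluct} and~\ref{lem:mean} below. From now on, implicit constants are uniform over $[\xi]\le1$. We first show that \eqref{eq:main} and Chen's relation imply regularity.

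\begin{lemma}\label{lem:decomp}
Assume \eqref{eq:main} for all orders up to $n$. Let $\tau>0$ and $\tau_i=2^{-i}\tau$. On $\{t-s>5\tau\}$ there is a decomposition $G^n=\sum_{i\ge0}G^{n,i}$ into kernels which are smooth in $(t,x)$ and satisfy
\[
Z^IG^{n,i}_{t,s}=O_{t-s}\big(2^{-i\kappa}\tau_i^{-d(I)/m}(t-s)^{n\kappa}\big)
\]
uniformly in $i$ and $\tau$, where $Z^I$ acts on $(t,x)$. There is a second such decomposition with $(s,y)$ in place of $(t,x)$.
\end{lemma}

\begin{proof}
Fix $\vartheta\in C_c^\infty((1,2))$ with integral $1$, and set
\[
(S_iK)_{t,s}=\int\tau_i^{-1}\vartheta(r/\tau_i)\,P_rK_{t-r,s}\,dr .
\]
The operators $S_i$ commute. Each is a convolution in $(t,x)$ with a smooth kernel, so by \eqref{eq:heat} and \eqref{eq:compose} applying $Z^IS_i$ costs a factor $\tau_i^{-d(I)/m}$. By \eqref{eq:chen}, for $t-s>3\tau$,
\[
\big((1-S_i)G^n\big)_{t,s}=\sum_{k=1}^n\int\tau_i^{-1}\vartheta(r/\tau_i)\,G^k_{t,t-r}G^{n-k}_{t-r,s}\,dr=O_{t-s}\big(2^{-i\kappa}(t-s)^{n\kappa}\big).
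\]
It therefore suffices to take $G^{n,0}=S_0G^n$ and, for $i\ge1$,
\[
G^{n,i}=(S_i-S_{i-1})G^n=S_i(1-S_{i-1})G^n-S_{i-1}(1-S_i)G^n .
\]
For the second decomposition, use $K_{t,s+r}P_r$ in place of $P_rK_{t-r,s}$.
\end{proof}

\begin{lemma}\label{lem:fluct}
Assume \eqref{eq:main} for all orders less than $n$. Then $G^n_{t,s}-\E G^n_{t,s}=O_{t-s}((t-s)^{n\kappa})$.
\end{lemma}

\begin{proof}
Fix $s,t,x,y$ with $h=t-s\le1$. The random variable $G^n_{t,s}(x,y)$ belongs to the sum of the Wiener chaoses of order at most $n$. Differentiating the time-ordered integrals shows that its Malliavin derivative is the sum over $k+l=n-1$ of the functions
\[
f(r,x')=\mathbf 1_{(s,t)}(r)\,G^k_{t,r}(x,x')\,G^l_{r,s}(x',y).
\]
We use the Gaussian Poincar\'e inequality $\operatorname{Var}F\le\E\|DF\|_\cH^2$, and the equivalence of all moments in a finite sum of chaoses \cite{Nua06}. These reduce the lemma to the bound
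\begin{equation}\label{eq:goal}
\big\|\,\|f\|_\cH\big\|_{L^q(\Omega)}\lesssim h^{n\kappa}\Phi^A_h(x,y)
\end{equation}
for every $A$ and one $q\ge2$. We fix $q$ so large that $\sigma':=\sigma+(Q+m)/q<m\kappa$.

Let $h_j=2^{-|j|}h$ for $j\in\mathbb Z$. Choose a partition of unity $\{\chi_j\}$ of $(s,t)$ such that $|\partial^i\chi_j|\lesssim h_j^{-i}$ and $\chi_j$ is supported in an interval of length $\lesssim h_j$ on which $\min(r-s,t-r)\asymp h_j$. For fixed $j$, let $\{\omega_b\}$ be a partition of unity on $\G$ at scale $\mu=h_j^{1/m}$. For a large $A'$, set
\[
m_{j,b}=\sup\big\{\Phi^{A'}_{t-r}(x,x')\Phi^{A'}_{r-s}(x',y):(r,x')\in\operatorname{supp}\chi_j\otimes\omega_b\big\}.
\]
On this support $t-r$ and $r-s$ vary by bounded factors, and both are $\gtrsim\mu^m$. Comparing the sum over $b$ with an integral, we obtain for $A'$ large enough
\begin{equation}\label{eq:cells}
\sum_b\mu^Qm_{j,b}\lesssim\Phi_h^A(x,y).
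\end{equation}

Decompose both factors of $f$ in the variables $(r,x')$ by Lemma~\ref{lem:decomp}, with $\tau$ a small multiple of $h_j$. This gives $\chi_j\omega_bf=\sum_{i,i'\ge0}f^{i,i'}$. With $\lambda=2^{-(i\vee i')/m}\mu$, the Leibniz rule and H\"older's inequality show that, for every $I$,
\[
\sup_z\lambda^{d(I)}\|Z^If^{i,i'}(z)\|_{L^q(\Omega)}\lesssim2^{-(i+i')\kappa}h^{(n-1)\kappa}m_{j,b}.
\]
The Sobolev embedding on left translates of $\mathbf B_\lambda$ gives, for any test function $F$,
\[
\max_{|I|\le N}\|\lambda^{d(I)}Z^IF\|_\infty^q\lesssim\lambda^{-Q-m}\sum_{|I|\le N+d+2}\int|\lambda^{d(I)}Z^IF|^q .
\]
The support of $f^{i,i'}$ has measure $\lesssim\mu^{Q+m}$. Applying \eqref{eq:seminorm} to each realisation of $f^{i,i'}$, we therefore find
\[
\big\|\,\|f^{i,i'}\|_\cH\big\|_{L^q(\Omega)}\lesssim\mu^{Q+m\kappa}\,2^{(i\vee i')\sigma'/m}\,2^{-(i+i')\kappa}h^{(n-1)\kappa}m_{j,b}.
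\]
This is summable over $i,i'$ because $\sigma'<m\kappa$. By \eqref{eq:cells}, the sum over $b$ is then $\lesssim h_j^\kappa h^{(n-1)\kappa}\Phi_h^A(x,y)$, and the sum over $j$ gives \eqref{eq:goal}. All these decompositions converge in $L^q(\Omega;L^1)$. They thus converge in $L^q(\Omega;\cH)$, since $\|\cdot\|_\cH\le C_\xi\|\cdot\|_{L^1}$ for a smooth noise.
\end{proof}

\begin{lemma}\label{lem:mean}
Assume \eqref{eq:main} for all orders less than $n$. Then $\E G^n_{t,s}=O_{t-s}((t-s)^{n\kappa})$.
\end{lemma}

\begin{proof}
Write $\gamma=n\kappa$ and $a=a_n$. By stationarity, $M_t=\E G^n_{s+t,s}$ is a left-invariant kernel which does not depend on $s$. In particular it maps $\cP_a$ to itself.

\emph{Step 1: the moments.} Let $\pi$ be a homogeneous polynomial of degree $\delta<a$, so that $\gamma':=\gamma+\delta/m\in(0,1)$. We claim that $\mathfrak m(t)=M_t\pi(e)$ satisfies
\begin{equation}\label{eq:moments}
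|\mathfrak m(t)|\lesssim t^{\gamma'}\qquad(t\le1).
\end{equation}
By \eqref{eq:chen}, \eqref{eq:compose} and the assumption, $M_{t+s}=P_tM_s+M_tP_s+O_{t+s}((t+s)^\gamma)$. The semigroup acts as the identity on $\cP_a$, and hence
\[
|\mathfrak m(t+s)-\mathfrak m(t)-\mathfrak m(s)|\lesssim(t+s)^{\gamma'}.
\]
By \eqref{eq:counter}, $\mathfrak m(1)=0$. Since $\gamma'<1$, iterating $|\mathfrak m(t/2)|\le|\mathfrak m(t)|/2+Ct^{\gamma'}$ proves \eqref{eq:moments} for $t=2^{-j}$. Any other $t\in(0,1)$ can be written as $2^{-j}+t'$ with $0<t'\le t/2$. Thus $\Lambda=\sup_{t\le1}t^{-\gamma'}|\mathfrak m(t)|$ satisfies $\Lambda\le C+2^{-\gamma'}\Lambda$. As $\Lambda$ is finite by \eqref{eq:apriori}, the claim follows.

\emph{Step 2: the remainder.} Fix $A\ge1$ and let
\[
\mathcal N=\sup_{t\le1}\sup_{x,y}\frac{|M_t(x,y)|}{t^\gamma\,\Phi^A_t(x,y)},
\]
which is finite by \eqref{eq:apriori}. Let $L\ge4$ be an integer and $\tau=t/L$. Applying \eqref{eq:chen} to $L$ intervals of length $\tau$ gives
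\begin{equation}\label{eq:split}
M_t=\sum_{i=0}^{L-1}P_{(L-1-i)\tau}\,M_\tau\,P_{i\tau}+O_t(t^\gamma),
\end{equation}
where the constant in the last term depends on $L$. In each summand one of the two heat kernels has time at least $t/4$. By \eqref{eq:transpose}, the bound \eqref{eq:moments} also holds for $M^\top$. After transposing if necessary, we may thus assume that $r=i\tau\ge t/4$. We write
\[
M_\tau P_r(x,y)=\int M_\tau(e,v)\,P_r(xv,y)\,dv
\]
and expand $v\mapsto P_r(xv,y)$ by \eqref{eq:taylor}. The Taylor polynomial contributes
\[
\sum_{d(I)<a}M_\tau\pi_I(e)\,X^IP_r=O_t(t^\gamma)
\]
by \eqref{eq:moments}. Put $A'=2A+2$ and $a'=\min\{\delta\in\triangle:\delta\ge a\}$. If $L^{1/m}\ge2A'\beta$, the Taylor remainder contributes at most a constant times
\[
\Phi_t^{A'}(x,y)\sum_I\int\mathcal N\tau^\gamma\,\Phi^A_\tau(e,v)\Big(\frac{|v|}{t^{1/m}}\Big)^{d(I)}e^{A'\beta|v|/t^{1/m}}dv\lesssim\mathcal N\,t^\gamma L^{-\gamma-a'/m}\,\Phi^{A'}_t(x,y),
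\]
uniformly in $L$. Composition with the other heat kernel turns $\Phi_t^{A'}$ into a bounded multiple of $\Phi^A_t$. Summing the $L$ terms in \eqref{eq:split}, we arrive at
\[
\mathcal N\le C_L+C\,L^{1-\gamma-a'/m}\,\mathcal N ,
\]
with $C$ independent of $L$. The exponent equals $(a-a')/m$, which is negative by \eqref{eq:generic}. For $L$ large we conclude that $\mathcal N\le2C_L$.
\end{proof}

This completes the proof of Proposition~\ref{prop:main}.

\subsection{Pathwise Bounds and Summation}

Fix $T\ge1$, $\bar\kappa\in(0,\kappa)$ and $A$ with $(2^{1/m}-1)A\ge1+T^{1+1/m}$. For a family of continuous kernels $K$, let
\begin{equation}\label{eq:norm}
\|K\|_{\gamma}=\sup_{0\le s<t\le T}\ \sup_{x,y\in\G}\ \frac{|K_{t,s}(x,y)|}{(t-s)^\gamma\,\Phi^A_{t-s}(x,y)\,e^{(t-s)(1+|y|)}} .
\end{equation}
We write $G^n[\xi]$ to display the dependence on the noise.

\begin{lemma}\label{lem:kolm}
Let $n\ge1$ and $q\in[1,\infty)$. For smooth noises $\xi,\xi'$ in a vector space as in Lemma~\ref{lem:algebra},
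\[
\big\|\,\|G^n[\xi]\|_{n\bar\kappa}\big\|_{L^q}\lesssim[\xi]^n,\qquad
\big\|\,\|G^n[\xi]-G^n[\xi']\|_{n\bar\kappa}\big\|_{L^q}\lesssim([\xi]+[\xi'])^{n-1}[\xi-\xi'].
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $[\xi],[\xi']\le1$, and we may take $q$ large. For $h=2^{-j}T$, cover the set of $(t,s)$ with $t-s\in[h/2,h]$ by $\lesssim h^{-1}$ squares of side $h/10$. Cover $\G$ by balls of radius $h^{1/m}$ with bounded overlap. A \emph{cell} is the product of a square and two balls, with centres $x_0$ and $y_0$ say.

Translate and dilate a cell to unit size, and measure $G^n$ in units of $h^{n\kappa}\Phi_h^{2A+1}(x_0,y_0)$. Apply Lemma~\ref{lem:decomp} with $\tau$ a small multiple of $h$. In $L^q(\Omega)$, the piece $G^{n,i}$ has size $\lesssim2^{-i\kappa}$ and its Euclidean gradient in $(t,x)$ has size $\lesssim2^{i(D-\kappa)}$, where $D=1\vee\fs_d/m$. The same holds in $(s,y)$ for the second decomposition. So $G^n$ is H\"older continuous on the cell with values in $L^q(\Omega)$, with exponent $\kappa/(2D)$. For $q$ large, Kolmogorov's theorem gives
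\[
\big\|\sup_{\text{cell}}|G^n|\big\|_{L^q(\Omega)}\lesssim h^{n\kappa}\Phi^{2A+1}_h(x_0,y_0).
\]
Bounding the supremum over cells by a sum, we get
\[
\E\|G^n\|^q_{n\bar\kappa}\lesssim\sum_hh^{qn(\kappa-\bar\kappa)-1}\sum_{y_0}e^{-qh|y_0|/2}\sum_{x_0}e^{-q|y_0^{-1}x_0|/h^{1/m}}\lesssim\sum_hh^{qn(\kappa-\bar\kappa)-1-Q-Q/m}.
\]
This is finite for $q$ large, which proves the first bound.

For the second, we may assume that $\delta=[\xi-\xi']\in(0,2]$. By Lemma~\ref{lem:algebra}, $\theta\mapsto G^n[\xi+\theta(\xi'-\xi)/\delta]$ is a polynomial of degree at most $n$. By the first bound it is bounded for $\theta\in[0,1]$, and so its coefficients are bounded, by Lagrange interpolation. It remains to compare its values at $\theta=0$ and $\theta=\delta$.
\end{proof}

The constants above depend on $n$ in an uncontrolled way. The next lemma shows that finitely many terms control the whole series.

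\begin{lemma}\label{lem:sum}
Let $b_n=\|G^n\|_{n\bar\kappa}$. There are $n_0$ and a finite function $F$, increasing in both arguments and independent of the noise, such that almost surely
\[
\sum_{n\ge1}b_nr^n\le F\big(r,\max_{n\le n_0}b_n\big)\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
All $b_n$ are almost surely finite by Lemma~\ref{lem:kolm}, and $b_0$ is deterministic. For $h\le T$ we have $\Phi^A_{h/2}=2^{Q/m}\Phi_h^{2^{1/m}A}$ and $h|x'|\le h|y|+T^{1+1/m}|y^{-1}x'|/h^{1/m}$. By the choice of $A$, it follows that
\[
\int\Phi^A_{h/2}(x,x')e^{h(1+|x'|)/2}\,\Phi^A_{h/2}(x',y)e^{h(1+|y|)/2}\,dx'\le C_0\,\Phi^A_h(x,y)e^{h(1+|y|)} .
\]
Chen's relation at the midpoint therefore gives $b_n\le C_02^{-n\bar\kappa}\sum_{k=0}^nb_kb_{n-k}$. Choose $n_0$ with $4C_0b_02^{-n_0\bar\kappa}\le1$. For $n>n_0$, the terms $k=0$ and $k=n$ can be absorbed into the left-hand side. Consequently $\Sigma_j(r)=\sum_{n=1}^jb_nr^n$ satisfies
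\begin{equation}\label{eq:rec}
\Sigma_{j+1}(r)\le\Sigma_{n_0}(r)+2C_0\,\Sigma_j(2^{-\bar\kappa}r)^2 .
\end{equation}
If $r$ is so small that $\Sigma_{n_0}(r)\le1/(8C_0)$, induction on $j$ gives $\Sigma_\infty(r)\le1/(4C_0)$. Each further use of \eqref{eq:rec}, with $j=\infty$, enlarges the range of $r$ by the factor $2^{\bar\kappa}$.
\end{proof}

\section{Applications to Parabolic Anderson Models}

\subsection{A Well-Posedness Theorem}

Fix $u_0$ satisfying \eqref{eq:data} for some $\nu\in[0,1)$, and let $V(r)=g\xi_\eps(r,\cdot)-\sum_ng^n\cC_{n,\eps}$. By a solution of \eqref{eq:ren} we mean a function $u$ such that, for every $T$,
\begin{equation}\label{eq:mild}
u_t=P_tu_0+\int_0^t\big(P_{t-r}V(r)\big)u_r\,dr\quad(t\le T),\qquad\sup_{0<t\le T}t^\nu|u_t|_{\ell+t}<\infty .
\end{equation}

For fixed $\eps$ this problem is classical, whatever the counterterms. Let $\bar\kappa\in(0,1)$ be such that they have degree at most $m(1-\bar\kappa)$. By the growth bound on $\xi_\eps$ and the inequality $(1+|y|)^ae^{-(t-r)(1+|y|)}\lesssim(t-r)^{-a}$,
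\begin{equation}\label{eq:picard}
|P_{t-r}V(r)f|_{\ell+t}\lesssim_{\eps,\omega}(t-r)^{\bar\kappa-1}|f|_{\ell+r}.
\end{equation}
The $j$-th Picard iterate thus carries a factor $C^j/\Gamma(j\bar\kappa+1-\nu)$. So \eqref{eq:mild} has a unique solution, and it is entire in $g$. The same iteration, started at time $s$, gives a propagator $U^g_{\eps;t,s}$ with $u_t=U^g_{\eps;t,s}u_s$. Collecting powers of $g$ shows that
\begin{equation}\label{eq:U}
U^g_{\eps;t,s}=\sum_{n\ge0}g^nG^n_{t,s},
\end{equation}
where $G^n$ is given by \eqref{eq:dyson} with the noise $\xi_\eps$ and the operators $\cC_{n,\eps}$.

\begin{theorem}\label{thm:general}
Let $\xi$ be a noise with $[\xi]_{\kappa_0,\sigma_0,N_0}<\infty$, where $0\le\sigma_0<m\kappa_0\le m$. There are counterterms $\cC_{n,\eps}$ of degree at most $m(1-n\kappa_0)$, vanishing for odd $n$, with the following properties.
\begin{enumerate}
\item There is a family of continuous random kernels $U^g$, entire in $g$ and independent of $\rho$, such that for all $\bar\kappa\in(0,\kappa_0)$ and all $A,T,R>0$,
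\[
\sup_{|g|\le R}\|U^g-P\|_{\bar\kappa}<\infty\quad\text{a.s.},\qquad\sup_{|g|\le R}\|U^g_\eps-U^g\|_{\bar\kappa}\to0\quad\text{in probability}.
\]
\item If $u_0$ satisfies \eqref{eq:data} with $\nu<\kappa_0$, then $u^g_\eps(t)$ converges in probability to $\lim_{j\to\infty}U^g_{t,2^{-j}t}P_{2^{-j}t}u_0$, locally uniformly in $(g,t,x)\in\mathbb C\times(0,\infty)\times\G$.
\end{enumerate}
The counterterms are symmetric if the law of $\xi_\eps$ is invariant under time reversal.
\end{theorem}

\begin{proof}
Let $\kappa=\kappa_0-\theta/m$, $\sigma=\sigma_0+\theta$ and $N=N_0+1$. We take $\theta>0$ so small that $\kappa>\bar\kappa$, that $\sigma<m\kappa$, and that no interval $(m(1-n\kappa_0),m(1-n\kappa)]$ with $n\ge1$ meets $\triangle$. This is possible because $\triangle\subset[0,\infty)$ is locally finite. Then \eqref{eq:generic} holds. Let $\cC_{n,\eps}$ be the operators \eqref{eq:counter} for the noise $\xi_\eps$. They do not depend on $\theta$, they have the stated degrees, and Lemma~\ref{lem:algebra} gives their parity and symmetry. We may assume that $T$ and $A$ are large.

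Let $\xi'_{\eps'}$ be a second mollification of $\xi$, possibly with another mollifier. By Lemma~\ref{lem:moll}, $[\xi_\eps]\lesssim1$ and $[\xi_\eps-\xi'_{\eps'}]\lesssim(\eps\vee\eps')^\theta$. By Lemma~\ref{lem:kolm}, each $G^n[\xi_\eps]$ converges in probability in the norm $\|\cdot\|_{n\bar\kappa}$ to a limit which does not depend on $\rho$. By Lemma~\ref{lem:sum}, with $b_n=\|G^n[\xi_\eps]\|_{n\bar\kappa}$,
\[
\sup_{|g|\le R}\sum_{n>j}|g|^n\|G^n[\xi_\eps]\|_{\bar\kappa}\le2^{-j}F\big(2RT^{\bar\kappa},\max_{n\le n_0}b_n\big).
\]
The last factor is tight as $\eps\to0$. In view of \eqref{eq:U}, this proves Item 1.

For Item 2, choose $\bar\kappa\in(\nu,\kappa_0)$ and take $A$ large in terms of $\ell$ and $T$. Suppose that $\|K\|_\gamma\le1$. By Young's convolution inequality,
\begin{equation}\label{eq:young}
|K_{t,s}f|_{\ell+t}+(t-s)^{Q/(mp)}\big\|e^{-(\ell+t)(1+|\cdot|)}K_{t,s}f\big\|_\infty\lesssim(t-s)^\gamma|f|_{\ell+s}.
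\end{equation}
Write $U=U^g_\eps$, $u=u^g_\eps$ and $t_j=2^{-j}t$. By \eqref{eq:mild} and \eqref{eq:picard}, $|u_s-P_su_0|_{\ell+s}\lesssim_{\eps,\omega}s^{\bar\kappa-\nu}\to0$ as $s\to0$. Hence $u_t=\lim_jU_{t,t_j}P_{t_j}u_0$, and telescoping gives
\begin{equation}\label{eq:tele}
u_t=P_tu_0+\sum_{j\ge0}U_{t,t_j}\big(U_{t_j,t_{j+1}}-P_{t_j-t_{j+1}}\big)P_{t_{j+1}}u_0 ,
\end{equation}
with $U_{t,t}=\mathrm{id}$. We apply \eqref{eq:young} to both factors. The $L^\infty$ estimate is used for the bracket if $j=0$, and for $U_{t,t_j}$ if $j\ge1$. By \eqref{eq:data}, the $j$-th term is at most a constant times
\[
(1+\|U\|_0)\,\|U-P\|_{\bar\kappa}\;t_j^{\bar\kappa-\nu}\,t^{-Q/(mp)}e^{(\ell+t)(1+|x|)},
\]
which is summable. The right-hand side of \eqref{eq:tele} is therefore a locally Lipschitz function of $U-P$, from the norm $\|\cdot\|_{\bar\kappa}$ to the topology of locally uniform convergence. Item 2 now follows from Item 1.
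\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:spatial} and~\ref{thm:spacetime}]
Under \eqref{eq:Hcond}, Lemma~\ref{lem:cov} verifies the hypothesis of Theorem~\ref{thm:general} with $\kappa_0=H+\alpha/m=1+\zeta/m$. The law of $\xi_\eps$ is invariant under time reversal, so the counterterms are symmetric. If $\zeta>-(m+2)/2$, their degree is at most $-m-2\zeta<2$. They are then of the form $c+\sum_jc_jX_j$, and symmetry forces $c_j=0$. This proves Theorem~\ref{thm:spacetime}.

For $H=1$ the noise $\partial_tW$ does not depend on time, and \eqref{eq:Hcond} reads $m+\zeta>(-\zeta-Q/2)_+$. This is the condition $\zeta>\zeta_c$, so Theorem~\ref{thm:spatial} follows.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:sharp}}

The class $\mathfrak C_\zeta$ grows as $\zeta$ decreases. It is thus enough to treat the threshold values, all of which can be taken in $[-m,0)$.

Fix $\psi_0\in C_c^\infty(\G)\setminus\{0\}$ and set $\psi_1=\cR\psi_0$, $\psi=\cR^2\psi_0$ and $\Psi=\tilde\psi*\psi$. If a test function $f$ satisfies $\langle\cR f,f\rangle=0$, then $f=P_tf\to0$ as $t\to\infty$. Hence $\psi_1\neq0$ and $\langle\psi,\psi_1\rangle>0$. Both $\psi$ and $\Psi$ annihilate $\cP_{2m}$. Let $\lambda$ range over $\{2^{-j}:j\ge0\}$, let $w_\lambda$ be independent white noises on $\G$, and define
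\[
\xi=\sum_\lambda\xi^{[\lambda]},\qquad\xi^{[\lambda]}=\lambda^{\zeta+Q/2}\,w_\lambda*\psi^\lambda,\qquad\text{so that}\qquad C=\sum_\lambda\lambda^{2\zeta+Q}\Psi^\lambda .
\]
The $\lambda$-th term of $C(\phi^\mu)$ is $\lesssim\lambda^{2\zeta}$ if $\lambda\ge\mu$. By \eqref{eq:taylor} it is $\lesssim\lambda^{2\zeta}(\lambda/\mu)^{Q+2m}$ if $\lambda<\mu$. Moreover $|X^IC(x)|\lesssim\sum_{\lambda\gtrsim|x|}\lambda^{2\zeta-d(I)}\lesssim|x|^{2\zeta-d(I)}$. Thus $C\in\mathfrak C_\zeta$.

Suppose that $\xi$ is renormalisable. By \eqref{eq:U} and Cauchy's estimate, $G^n_{1,0}u_0$ is then tight, locally uniformly in space, along a sequence $\eps\to0$. In a finite sum of Wiener chaoses, tightness implies boundedness in $L^2(\Omega)$, by the equivalence of moments and the Paley--Zygmund inequality. For Items 1 and 2 it therefore suffices to exhibit a diverging second moment. We shall use the identity
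\begin{equation}\label{eq:primitive}
\int_0^rP_s\psi_y^\lambda\,ds=\lambda^m(1-P_r)(\psi_1)^\lambda_y .
\end{equation}

\begin{proof}[Proof of Item 1]
Take $u_0=1$, and first let $\zeta=-m$. The first chaos component of $G^1_{1,0}1(e)$ is $\int_0^1P_s\xi_\eps(e)\,ds$. By \eqref{eq:primitive}, the contribution of $w_\lambda$ to its variance converges as $\eps\to0$ to $\lambda^Q\|(1-P_1)\psi_1^\lambda\|_{L^2}^2$. This tends to $\|\psi_1\|_{L^2}^2>0$ as $\lambda\to0$. By independence and Fatou's lemma, the variance diverges.

Now let $Q<2m$ and $\zeta=-(2m+Q)/4$. Fix $\phi\in C_c^\infty$ with $\int\phi=1$. The counterterms do not contribute to the second chaos component of $\langle\phi,G^2_{1,0}1\rangle$. Its projections onto the second chaoses of the individual $w_\lambda$ are orthogonal. By \eqref{eq:primitive}, they converge as $\eps\to0$ to the double Wiener integrals of $\lambda^{2\zeta+Q+m}B_\lambda$, where
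\[
B_\lambda(y,y')=\int_0^1\big\langle P_{1-r}\phi,\ \psi^\lambda_y\,(1-P_r)(\psi_1)^\lambda_{y'}\big\rangle\,dr .
\]
Put $\bar\phi=\int_0^1P_r\phi\,dr$, which has integral $1$, and $\Upsilon(v)=\int\psi(x)\psi_1(v^{-1}x)\,dx$. For $r>0$, the quantity $\lambda^Q\|P_r\psi_1^\lambda\|_\infty$ tends to $0$ boundedly as $\lambda\to0$. Hence
\[
\lambda^QB_\lambda\big(y,y(\lambda\cdot v)\big)\to\bar\phi(y)\Upsilon(v),\qquad\lambda^QB_\lambda\big(y(\lambda\cdot v),y\big)\to\bar\phi(y)\Upsilon(v^{-1}).
\]
The function $\Upsilon$ is continuous and $\Upsilon(e)>0$. By Fatou's lemma, the symmetrisation of $B_\lambda$ has squared $L^2$ norm $\gtrsim\lambda^{-Q}$ for small $\lambda$. Each small $\lambda$ thus contributes $\gtrsim\lambda^{4\zeta+2m+Q}=1$ to the limiting variance, which again diverges.
\end{proof}

\begin{proof}[Proof of Item 2]
For $m=2$ this follows from Item 1. Let $m>2$ and $\zeta=-(m+2)/2$, and take $u_0=\pi:=\eta_1^2\in\cP_m$. Since $P_t\pi=\pi$, $\pi(e)=0$ and the noise is centred, constant counterterms do not contribute to $\E G^2_{1,0}\pi(e)$. Writing $C_\eps$ for the covariance of $\xi_\eps$ and rescaling, we find
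\begin{equation}\label{eq:second}
\E G^2_{1,0}\pi(e)=\int_0^1(1-\tau)\langle C_\eps,\pi p_\tau\rangle\,d\tau=\sum_\lambda\int_0^{\lambda^{-m}}(1-\lambda^m\tau)\langle\Psi_{\eps/\lambda},\pi p_\tau\rangle\,d\tau ,
\end{equation}
where $\Psi_r=\tilde\rho^r*\Psi*\rho^r$.

For $r\le1$, the $\Psi_r$ form a bounded set of test functions which annihilate $\cP_{2m}$, and $\Psi_r\to\Psi$ as $r\to0$. By \eqref{eq:taylor} and \eqref{eq:heat}, $|\langle\Psi_r,\pi p_\tau\rangle|\lesssim1\wedge\tau^{(2-Q-2m)/m}$, which is integrable in $\tau$. For $r>1$, moving $\cR^2$ from $\psi_0$ onto the mollifier shows that $\Psi_r=r^{-4m}(\Theta_r)^r$, where the $\Theta_r$ form another such bounded set. Thus $\int_0^\infty|\langle\Psi_r,\pi p_\tau\rangle|\,d\tau\lesssim r^{2-Q-3m}$, and the terms with $\lambda<\eps$ have a bounded sum. It follows that \eqref{eq:second} equals $(J+o(1))\log_2(1/\eps)$, where
\[
J=\int_0^\infty\langle\Psi,\pi p_\tau\rangle\,d\tau .
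\]

It remains to choose $\psi_0$ with $J\ne0$. Let $K_\tau f=f*(\pi p_\tau)$ and $\mathcal T=\int_0^\infty\cR^2K_\tau\cR^2\,d\tau$. For a test function $f$ we have $\|\cR^2K_\tau\cR^2f\|_{L^1}\lesssim1\wedge\tau^{2/m-4}$. So $\mathcal T$ is a symmetric operator from $C_c^\infty$ to $L^1$, and $J=\langle\psi_0,\mathcal T\psi_0\rangle$. By \eqref{eq:char}, $K_\tau$ multiplies $e^{i\omega\eta_1}$ by $-\partial_\omega^2e^{-\tau c_\cR\omega^m}$. Integrating in $\tau$ gives
\[
\langle\mathcal Tf,\cos\eta_1\rangle=-m(m+1)\,c_\cR^3\,\langle f,\cos\eta_1\rangle .
\]
Hence $\mathcal T\ne0$, and by polarisation $J\ne0$ for some $\psi_0$.
\end{proof}

\begin{proof}[Proof of Item 3]
Let $\zeta=-m$, fix $z\in(0,\infty)\times\G$, and let $\varphi\in C_c^\infty(\R\times\G)$ have integral $1$. We test the equation against $\eps^m\varphi_z^\eps$. On the support of this function, $u_\eps=u(z)+o(1)$ uniformly, in probability.

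Every term of the equation which contains a derivative becomes the pairing of $u_\eps$ with a function of mean zero and bounded $L^1$ norm. Such terms are $o(1)$. Moreover, $\eps^m\int|\xi_\eps\varphi_z^\eps|$ is bounded in $L^2(\Omega)$, since $C\in\mathfrak C_{-m}$. With $Y_\eps=\eps^m\xi_\eps(\varphi^\eps_z)$ and $\hat c_\eps=\eps^mc_{0,\eps}$, we obtain
\begin{equation}\label{eq:zero}
u(z)\,\frac{Y_\eps-\hat c_\eps}{1+|\hat c_\eps|}\to0\qquad\text{in probability}.
\end{equation}
The variable $Y_\eps$ is a centred Gaussian with bounded variance. It has the law of $\eps^m\xi(f^\eps)$ for a fixed $f\in C_c^\infty(\G)$ with integral $1$. The contribution of $w_\lambda$ to its variance is $(\eps/\lambda)^{2m}\operatorname{Var}\xi^{[1]}(f^{\eps/\lambda})$, and $\operatorname{Var}\xi^{[1]}(f^r)\to\Psi(e)>0$ as $r\to0$. Taking $\lambda$ comparable to a large fixed multiple of $\eps$, we see that the variance of $Y_\eps$ is also bounded below.

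The probability that the fraction in \eqref{eq:zero} has modulus less than $\delta$ therefore tends to $0$ as $\delta\to0$, uniformly for small $\eps$. Hence $u(z)=0$ almost surely. Since $u$ is continuous, it vanishes identically.
\end{proof}

\end{document}
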